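# REAL ALGEBRAIC CYCLES AND A PENCIL OF LINES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson, Lima-Filho and Michelsohn showed that the groups of real and of averaged algebraic cycles on projective space split canonically into Eilenberg–MacLane spaces, and that the stable homotopy ring of real cycles is $\mathbb Z[x,y]/(2y)$. We give a short proof of these results. Its one geometric step is to move the vertex of a pencil of lines to infinity, which turns the algebraic join into the Cartesian product. The homotopy groups and their multiplication are then obtained together, and the splitting is given by an explicit formula.

**Table of Contents**

1. Introduction.
2. Spaces of cycles.
3. The splitting and the ring structure.
4. Zero-cycles on spheres.
5. Proof of Theorems 3.1 and 3.2.

A. Appendix: Uniqueness of the splitting.

## §1. Introduction

Complex conjugation acts on the topological group of codimension-$q$ algebraic cycles on a complex projective space. Let $\mathcal Z^q_{\mathbb R}$ be the fixed subgroup. The main theorem of Lawson, Lima-Filho and Michelsohn [LLM₁, Theorems 3.3, 3.4 and 4.1] decomposes this group, and its subgroup of averaged cycles, into Eilenberg–MacLane spaces. It also identifies the ring defined by the join of cycles:
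$$\pi_*\mathcal Z^\infty_{\mathbb R}\cong\mathbb Z[x,y]/(2y).\tag{1.1}$$
Some of these homotopy groups were also computed by Mostovoy [Mo].

The proof in [LLM₁] starts from the suspension theorem of Lawson and Lam. It splits the zero-cycles by means of symmetric products, following [FL], and assembles the real cycles from the averaged and the reduced ones. For the products it introduces a bifiltration, proves a filtered suspension theorem, and detects monomials by intersection numbers in a quotient of projective space.

A more conceptual route is due to dos Santos [dS]. He shows that the complex cycles form a product of equivariant Eilenberg–MacLane spaces, and that the join represents the cup product in $RO(\mathbb Z_2)$-graded cohomology. One then obtains (1.1) from the coefficient ring of that theory.

We also start from the suspension theorem and the Dold–Thom theorem, but we study a map which is multiplicative from the outset:
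$$(t_1,\dots,t_n)\longmapsto([t_1]-[\infty])\,\#\cdots\#\,([t_n]-[\infty]),\qquad t_i\in\mathbb P^1 .\tag{1.2}$$
An explicit homotopy among linear cycles shows that, modulo cycles in a hyperplane, this map is just the iterated suspension. So it accounts exactly for the homotopy classes that first appear in codimension $n$. What remains is to count cells in a sphere.

The argument treats real and averaged cycles simultaneously. It needs no symmetric-product splitting, bifiltration, intersection numbers or equivariant cohomology. It also uses no earlier computation of the homotopy ring of complex or reduced cycles.

Several ingredients are borrowed. The join with $[t]-[\infty]$ is the operation of Friedlander and Mazur [FM]. The representatives of $x$ and $y$ are those of [LLM₁, §9]. The cell complex in §4 is the usual one for computing the equivariant cohomology of a point (cf. [Du]). The principle that the join agrees with a Cartesian product modulo cycles at infinity is familiar from morphic cohomology (cf. [FW]). The contribution here is to realize this principle by an elementary homotopy for (1.2), and to deduce the whole theorem from it.

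## §2. Spaces of cycles

This section fixes notation and states the results we quote. Spaces are compactly generated, $\mathbb P^N$ is complex projective space, and $\sigma$ denotes conjugation. For an abelian group or chain complex $A$ with involution $\sigma$, put
$$A_{\mathbb R}=\{c:\sigma c=c\},\qquad A_{av}=\{c+\sigma c: c\in A\}.$$
The symbol $\bullet$ stands for either $\mathbb R$ or $av$. For topological abelian groups $B\subset A$, we take $\pi_*(A,B)$ to be the homotopy groups of $\operatorname{Sing}A/\operatorname{Sing}B$. The long exact sequence then consists of abelian groups in all degrees.

Let $\mathcal Z^q(\mathbb P^N)$ be the group of codimension-$q$ cycles, topologized as the group completion of the Chow monoid. The **join**
$$\#:\mathcal Z^q(\mathbb P(V))\times\mathcal Z^{q'}(\mathbb P(V'))\longrightarrow\mathcal Z^{q+q'}(\mathbb P(V\oplus V'))$$
takes the Cartesian product of homogeneous cones. It is biadditive, equivariant and continuous [LM]. The **suspension** $\Sigma$ is the join with $\mathbb P^0$.

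**Theorem 2.1** ([L], [Lam]; see also [LLM₂]). *For $0\le q\le N$, the map $\Sigma:\mathcal Z^q(\mathbb P^N)\to\mathcal Z^q(\mathbb P^{N+1})$ is a homotopy equivalence, and so are its restrictions $\mathcal Z^q_\bullet(\mathbb P^N)\to\mathcal Z^q_\bullet(\mathbb P^{N+1})$.*

We may therefore write $\mathcal Z^q_\bullet$ without specifying $N$. The colimit under suspensions and linear inclusions is $\mathcal Z^\infty_\bullet$.

Every $g\in GL_{N+1}(\mathbb R)$ acts trivially on $\pi_*\mathcal Z^q_\bullet(\mathbb P^N)$. Indeed $\Sigma g=(g\oplus\pm1)\Sigma$, and one of the matrices $g\oplus\pm1$ lies in the identity component. So the order of the coordinates is immaterial, and the join makes $\pi_*\mathcal Z^\infty_{\mathbb R}$ a graded-commutative ring.

Let $\mathcal Z_0(X)$ be the free topological abelian group on $X$. For based $X$ put $A(X)=\mathcal Z_0(X)/\mathcal Z_0(*)$.

**Theorem 2.2** ([DT], [Mc]). *If $X$ is the realization of a based simplicial set $K$, then $A(X)$ is naturally the realization of the simplicial abelian group $\widetilde C(K)$ of reduced chains. In particular $\pi_*A(X)=\widetilde H_*(X;\mathbb Z)$, and $X\to A(X)$ induces the Hurewicz map.*

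The pairs $(X,Y)$ used below are compact semialgebraic pairs with involution, or quotients of these, so they have equivariant simplicial models. Realization preserves kernels and images. Hence
$$h^\bullet_*(X):=\pi_*\big(A(X)_\bullet\big)=H_*\big(\widetilde C(K)_\bullet\big).$$
We record two standard consequences (cf. [Li]).

**(a)** In each degree the chains of $Y$ form an equivariant direct summand of the chains of $X$. Thus $\mathcal Z_0(X)_\bullet\to A(X/Y)_\bullet$ is the realization of a surjection of simplicial groups, and so is a Serre fibration with fibre $\mathcal Z_0(Y)_\bullet$. The same holds with $A$ in place of $\mathcal Z_0$, or with $\bullet$ omitted. In particular $h^\bullet_*$ has long exact sequences, and
$$\pi_*\big(\mathcal Z_0(X)_\bullet,\mathcal Z_0(Y)_\bullet\big)=h^\bullet_*(X/Y).\tag{2.1}$$

**(b)** If $X$ is a sphere with trivial action, or a wedge of two spheres exchanged by $\sigma$, then $h^\bullet_*(X)=\widetilde H_*(X)_\bullet$. By the usual argument with skeleta, $h^\bullet_*$ is therefore computed by the subcomplex $C_\bullet$ of the reduced cellular chain complex $C$.

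## §3. The splitting and the ring structure

Give $\mathbb P^1=\mathbb C\cup\{\infty\}$ the base point $\infty$. For $0\le k\le n$, let $S^{n,k}$ be the one-point compactification of $\mathbb C^k\times\mathbb R^{n-k}$. Thus $S^{n,n}=(\mathbb P^1)^{\wedge n}=\mathbb P^n/\mathbb P^{n-1}$. Put $A_n=A(S^{n,n})$, so that $A_0=\mathbb Z$. The Cartesian product gives biadditive pairings $\wedge:A_m\times A_n\to A_{m+n}$.

Define equivariant homomorphisms
$$J_n:A_n\to\mathcal Z^n(\mathbb P^{2n}),\qquad J_n[t_1,\dots,t_n]=\mathbb P^0\,\#\,([t_1]-[\infty])\,\#\cdots\#\,([t_n]-[\infty]).$$
Up to the order of the coordinates,
$$J_m(u)\,\#\,J_n(v)=\Sigma J_{m+n}(u\wedge v).\tag{3.1}$$

Let $D\subset\mathbb P^1$ be the closed upper hemisphere, and define
$$\eta:S^1=\mathbb{RP}^1\to(A_1)_{\mathbb R},\quad \eta(t)=[t];\qquad\quad \delta:S^2=D/\partial D\to A_1,\quad\delta(t)=[t]-[\bar t\,].$$
The map $\xi=\delta\wedge\delta:S^4\to A_2$ has averaged values, because $\delta(t)\wedge\delta(t')=(1+\sigma)\big([t]\wedge\delta(t')\big)$. Put
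$$x=[J_2\xi]\in\pi_4\mathcal Z^2_{\mathbb R},\qquad y=[J_1\eta]\in\pi_1\mathcal Z^1_{\mathbb R}.$$
Write $\xi^a\eta^b$ for the smash product of $a$ copies of $\xi$ and $b$ copies of $\eta$. By (3.1),
$$x^ay^b=J_{n*}[\xi^a\eta^b],\qquad n=2a+b.\tag{3.2}$$

The real effective divisors of degree two on $\mathbb P^1$ form an $\mathbb{RP}^2$, based at $2[\infty]$. The tautological map $\mu:\mathbb{RP}^2\to(A_1)_{\mathbb R}$ restricts to $\eta$ on the line of divisors $[t]+[\infty]$. So $\xi^a\eta^b$ extends to a map $\mu_{a,b}:M_{a,b}\to(A_n)_{\mathbb R}$, where
$$M_{a,0}=S^{4a},\quad\mu_{a,0}=\xi^a;\qquad\quad M_{a,b}=S^{4a+b-1}\wedge\mathbb{RP}^2,\quad\mu_{a,b}=\xi^a\eta^{b-1}\wedge\mu\quad(b>0).$$
Extend $J_n\mu_{a,b}$ linearly and join with $q-n$ copies of $[\infty]\in\mathcal Z^1(\mathbb P^1)$. Each such join is a suspension followed by a hyperplane inclusion. Adding these maps gives a homomorphism
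$$\Psi:\prod_{2a+b\le q}A(M_{a,b})\longrightarrow\mathcal Z^q_{\mathbb R}(\mathbb P^{2q}).$$
The product of an averaged cycle with a real one is averaged. So $\Psi$ restricts to
$$\Psi_{av}:2\mathbb Z\times\prod_{2a+b\le q,\ a\ge1}A(M_{a,b})\longrightarrow\mathcal Z^q_{av}(\mathbb P^{2q}),$$
where $2\mathbb Z\subset\mathbb Z=A(M_{0,0})$.

For $0\le k\le n$ set
$$I_{n,k}=\begin{cases}\mathbb Z&k\text{ even},\ k=n,\\ \mathbb Z_2&k\text{ even},\ k<n,\\ 0&k\text{ odd},\end{cases}\qquad\qquad I^{av}_{n,k}=\begin{cases}I_{n,k}&k>0,\\ 2\mathbb Z&k=n=0,\\ 0&k=0<n.\end{cases}$$
By Theorem 2.2, $A(M_{a,b})$ is a $K(I_{n,k},n+k)$ with $(n,k)=(2a+b,2a)$.

**Theorem 3.1.** *The homomorphisms $\Psi$ and $\Psi_{av}$ are homotopy equivalences. They give canonical splittings*
$$\mathcal Z^q_{\mathbb R}\simeq\prod_{0\le k\le n\le q}K(I_{n,k},n+k),\qquad\mathcal Z^q_{av}\simeq\prod_{0\le k\le n\le q}K(I^{av}_{n,k},n+k),$$
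*compatible as $q$ increases. On homotopy groups, $\mathcal Z^q_{av}\subset\mathcal Z^q_{\mathbb R}$ induces the sum of the inclusions $I^{av}_{n,k}\subset I_{n,k}$.*

**Theorem 3.2.** *The classes $x$ and $y$ define a ring isomorphism $\mathbb Z[x,y]/(2y)\cong\pi_*\mathcal Z^\infty_{\mathbb R}$. It carries the ideal $(2,x)$ onto $\pi_*\mathcal Z^\infty_{av}$, and the monomial $x^ay^b$ to a generator of $I_{2a+b,2a}$.*

In particular, $y$ generates $\pi_1\mathcal Z_{\mathbb R}^\infty$, and $x$ generates the summand $I_{2,2}=\pi_4\mathcal Z^\infty_{av}$ of $\pi_4\mathcal Z^\infty_{\mathbb R}=\mathbb Zx\oplus\mathbb Z_2y^4$.

Both theorems are proved in §5. The Appendix, which is not needed for the proofs, shows that the summands $I_{n,k}$ are the same subgroups as in [LLM₁].

## §4. Zero-cycles on spheres

**Lemma 4.1.** *For $0\le k\le n$, the map $h^{av}_{n+k}(S^{n,n})\to h^{\mathbb R}_{n+k}(S^{n,n})$ is the inclusion $I^{av}_{n,k}\subset I_{n,k}$. Both groups vanish in all other degrees. If $(n,k)=(2a+b,2a)$, then $[\xi^a\eta^b]$ generates $I_{n,k}$.*

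**Proof.** The spheres $S^{n,0}\subset\dots\subset S^{n,n}$ are the skeleta of a cell structure. Its cells are the base point, the fixed cell $e_0=\mathbb R^n$, and the two components $e_k,\sigma e_k$ of $S^{n,k}-S^{n,k-1}$ for $1\le k\le n$.

Conjugation has degree $(-1)^k$ on $S^{n,k}$. So the fundamental cycle of this sphere is $c_k=e_k+(-1)^k\sigma e_k$ for $k>0$, and $c_0=e_0$. Orient the cells so that $\partial e_{k+1}=c_k$.

The invariant chains have the basis $f_0=e_0$ and $f_k=e_k+\sigma e_k$ for $1\le k\le n$, with $f_k$ in degree $n+k$. Their boundaries are
$$\partial f_{k+1}=c_k+\sigma c_k=\begin{cases}2f_k&k\text{ even},\\0&k\text{ odd}.\end{cases}$$
The averaged chains have the basis $2f_0,f_1,\dots,f_n$. By §2(b) this proves the first two assertions, and shows that $f_k$ generates $I_{n,k}$ for even $k$.

Now let $k=2a$. The map $\xi^a\eta^b$ takes values in $A(S^{n,k})_{\mathbb R}$. Since $n+k$ is the top dimension,
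$$h^{\mathbb R}_{n+k}(S^{n,k})=\mathbb Zf_k=\widetilde H_{n+k}(S^{n,k}).$$
We may therefore forget the involution when computing its class.

Collapsing the lower hemisphere is a based homotopy equivalence $\mathbb P^1\to D/\partial D$, and it takes $\delta(t)$ to $[t]$. If $g$ is a homotopy inverse, then $\delta$ is homotopic to $t\mapsto[g(t)]$. So $\xi^a\eta^b$ is homotopic to the equivalence $g^{\wedge k}\wedge\mathrm{id}:S^{n+k}\to S^{n,k}$ followed by $S^{n,k}\to A(S^{n,k})$. By Theorem 2.2 its class is $\pm f_k$. $\square$

## §5. Proof of Theorems 3.1 and 3.2

Fix $n\ge1$. Use coordinates $[w:s_1:z_1:\dots:s_n:z_n]$ on $\mathbb P^{2n}=\mathbb P^0\#\mathbb P^1\#\cdots\#\mathbb P^1$, where the point $t\in\mathbb P^1$ is $[s:z]=[1:t]$. Let $H$ be the hyperplane $w=0$, and let
$$r:\pi_*\mathcal Z^n_\bullet(\mathbb P^{2n})\longrightarrow Q_*:=\pi_*\big(\mathcal Z^n_\bullet(\mathbb P^{2n}),\mathcal Z^{n-1}_\bullet(H)\big)$$
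be the natural map.

Give $\mathbb P^n$ the coordinates $[w:z_1:\dots:z_n]$ and suspend in the variables $s_1,\dots,s_n$. This carries cycles on $\mathbb P^{n-1}=\{w=0\}$ to cycles on $H$. By (2.1), Theorem 2.1 and the five lemma, we get an isomorphism
$$\Sigma^n_*:h^\bullet_*(S^{n,n})=\pi_*\big(\mathcal Z_0(\mathbb P^n)_\bullet,\mathcal Z_0(\mathbb P^{n-1})_\bullet\big)\xrightarrow{\ \cong\ }Q_*.\tag{5.1}$$

**Proposition 5.1.** $\ r\circ J_{n*}=\Sigma^n_*$.

**Proof.** Let $G_n$ be the Grassmannian of codimension-$n$ planes in $\mathbb P^{2n}$, let $G_n'$ consist of those lying in $H$, and put $T_n=G_n/G_n'$. Regarding planes as cycles and using (2.1), we obtain a homomorphism
$$\gamma:h^\bullet_*(T_n)=\pi_*\big(\mathcal Z_0(G_n)_\bullet,\mathcal Z_0(G_n')_\bullet\big)\longrightarrow Q_*.$$
Both $J_n$ and $\Sigma^n$ factor continuously through $\mathcal Z_0(G_n)$; for $J_n$, expand the join into its $2^n$ terms. They therefore induce equivariant homomorphisms $F_0,F_1:A_n\to A(T_n)$ with
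$$r\circ J_{n*}=\gamma\circ F_{0*},\qquad\Sigma^n_*=\gamma\circ F_{1*}.$$
It suffices to connect $F_0$ to $F_1$ through equivariant homomorphisms.

The space $T_n$ is the one-point compactification of the space of affine $n$-planes in $\mathbb C^{2n}=\{w=1\}$. A plane tends to the base point exactly when its distance from the origin tends to infinity. For affine lines $\ell_i\subset\mathbb C^2$ we have
$$\operatorname{dist}(0,\ell_1\times\dots\times\ell_n)^2=\sum_i\operatorname{dist}(0,\ell_i)^2.$$
So the Cartesian product extends to a continuous equivariant map $T_1^{\wedge n}\to T_n$. It induces a multi-additive product $A(T_1)^n\to A(T_n)$, which we also write as $\times$.

For $\lambda\in[0,1]$ and $t=[u:v]\in\mathbb P^1$, consider the line
$$\ell_\lambda(t)=\big\{\,uz=v\,(\lambda w+(1-\lambda)s)\,\big\}\subset\mathbb P^2.$$
The real linear forms $z$ and $\lambda w+(1-\lambda)s$ are independent for every $\lambda$. Hence $\ell$ is a continuous equivariant map $[0,1]\times\mathbb P^1\to G_1$. Put
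$$F_\lambda[t_1,\dots,t_n]=\big([\ell_\lambda(t_1)]-[\ell_\lambda(\infty)]\big)\times\dots\times\big([\ell_\lambda(t_n)]-[\ell_\lambda(\infty)]\big).\tag{5.2}$$
This vanishes when some $t_i=\infty$, so it defines a homotopy of equivariant homomorphisms $A_n\to A(T_n)$. It remains to check its two ends.

At $\lambda=0$, the affine line $\ell_0(t)$ is the line through the origin representing $t$. The product $\ell_0(t_1)\times\dots\times\ell_0(t_n)$ is the affine part of $\mathbb P^0\#t_1\#\cdots\#t_n$. So (5.2) is the map induced by $J_n$.

At $\lambda=1$, the line $\ell_1(\infty)=\{w=0\}$ is the base point of $T_1$, and $\ell_1(t)=\{z=t\}$ for finite $t$. So (5.2) is the single plane $\{z_1=t_1,\dots,z_n=t_n\}$. This is the affine part of $\Sigma^n[1:t_1:\dots:t_n]$. $\square$

**Proof of Theorems 3.1 and 3.2.** By (5.1) and Proposition 5.1, $r\circ J_{n*}$ is an isomorphism. The long exact sequence of the pair therefore splits:
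$$\pi_*\mathcal Z^{n-1}_\bullet\oplus h^\bullet_*(S^{n,n})\xrightarrow{\ \cong\ }\pi_*\mathcal Z^n_\bullet .$$
Here the first summand maps by inclusion and the second by $J_{n*}$. Since $J_0$ is an isomorphism, induction gives
$$\sum_n J_{n*}:\ \bigoplus_{n=0}^q h^\bullet_*(S^{n,n})\xrightarrow{\ \cong\ }\pi_*\mathcal Z^q_\bullet,$$
compatibly with the inclusion of averaged cycles into real ones. By Lemma 4.1 and (3.2), this says that
$$\pi_*\mathcal Z^q_{\mathbb R}=\bigoplus_{2a\le q}\mathbb Z\,x^a\ \oplus\bigoplus_{2a+b\le q,\ b\ge1}\mathbb Z_2\,x^ay^b .\tag{5.3}$$
It also says that $\pi_*\mathcal Z^q_{av}$ injects into (5.3), with image spanned by $2$ and the monomials with $a\ge1$.

The only nonzero homotopy group of $A(M_{a,b})$ is generated by the bottom sphere of $M_{a,b}$. The map $\Psi$ sends this generator to $x^ay^b$, which has the same order by (5.3). So $\Psi$ and $\Psi_{av}$ induce isomorphisms on all homotopy groups. By §2 their sources and targets have the homotopy type of CW complexes, so they are homotopy equivalences. They are compatible with each other and with increasing $q$ by construction. This proves Theorem 3.1, and shows that $x^ay^b$ generates $I_{2a+b,2a}$.

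Finally let $q\to\infty$. The classes $x$ and $y$ commute, so there is a ring homomorphism $\mathbb Z[x,y]\to\pi_*\mathcal Z^\infty_{\mathbb R}$. By (5.3) it is onto with kernel $(2y)$, and the averaged classes form the ideal $(2,x)$. This proves Theorem 3.2. $\square$

## §A. Appendix: Uniqueness of the splitting

In [LLM₁, §8] the index $n$ of the summands is defined by certain continuous equivariant homomorphisms
$$p_m:\mathcal Z_0(\mathbb P^q)\to A_m,\qquad0\le m\le q,$$
each extending the quotient map $\mathcal Z_0(\mathbb P^m)\to A_m$. We show that every family with this property gives the decomposition of Theorem 3.1.

**Lemma A.1.** *If $m<n$, every based equivariant map $f:S^{n,n}\to A_m$ is equivariantly null-homotopic.*

**Proof.** Suppose $f$ takes values in $A(S^{m,k})$, with $1\le k\le m$. The group $A(S^{m,k}/S^{m,k-1})$ is a product of two copies of $K(\mathbb Z,m+k)$ exchanged by $\sigma$. An equivariant map from $S^{n,n}$ to this product amounts to an ordinary map $S^{2n}\to K(\mathbb Z,m+k)$, which is null because $m+k<2n$. By §2(a) the null-homotopy lifts equivariantly, cell by cell. This deforms $f$ into $A(S^{m,k-1})$.

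We may thus assume that $f$ takes values in $A(S^{m,0})$, a $K(\mathbb Z,m)$ with trivial action. Then $f$ factors through $S^{n,n}/\sigma$. All cells of this quotient except the base point have dimension greater than $m$, so $f$ is null. $\square$

By Theorem 2.1 and the equivariant Whitehead theorem, the restriction of $J_n$ to $S^{n,n}$ lifts through $\Sigma^n$ up to based equivariant homotopy. Extending linearly gives $j_n:A_n\to\mathcal Z_0(\mathbb P^n)$, with $\Sigma^nj_n$ homotopic to $J_n$ through equivariant homomorphisms.

**Proposition A.2.** *If $m\ne n$, then $p_mj_n$ is null-homotopic through equivariant homomorphisms. The map $p_nj_n$ induces the identity on $h^\bullet_*(S^{n,n})$.*

**Proof.** For $m>n$ the composite is zero, because $\mathbb P^n\subset\mathbb P^{m-1}$. For $m<n$, extend the null-homotopy of Lemma A.1 linearly. For $m=n$, Proposition 5.1 gives $\Sigma^n_*\circ(p_nj_n)_*=r\circ J_{n*}=\Sigma^n_*$, and $\Sigma^n_*$ is injective. $\square$

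So $x^ay^b$ generates the summand $I_{2a+b,2a}$ defined by the $p_m$.

There is no further ambiguity within the factor $(A_n)_\bullet$, where $n=2a+b$. By Lemma 4.1 its homotopy group in degree $4a+b+1$ vanishes. A based map $M_{a,b}\to(A_n)_\bullet$, and hence a homomorphism $A(M_{a,b})\to(A_n)_\bullet$, is therefore determined up to homotopy by its class on the bottom sphere. Thus $\Psi$ and $\Psi_{av}$ are the only additive splittings compatible with the $p_m$, up to homotopy and the signs of the infinite cyclic generators.

## References

[DT] A. Dold and R. Thom, *Quasifaserungen und unendliche symmetrische Produkte*, Ann. of Math. **67** (1958), 239–281.

[dS] P. F. dos Santos, *Algebraic cycles on real varieties and $\mathbb Z/2$-equivariant homotopy theory*, Proc. London Math. Soc. **86** (2003), 513–544.

[Du] D. Dugger, *An Atiyah–Hirzebruch spectral sequence for KR-theory*, K-Theory **35** (2005), 213–256.

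[FL] E. M. Friedlander and H. B. Lawson, Jr., *A theory of algebraic cocycles*, Ann. of Math. **136** (1992), 361–428.

[FM] E. M. Friedlander and B. Mazur, *Filtrations on the homology of algebraic varieties*, Mem. Amer. Math. Soc., no. 529, 1994.

[FW] E. M. Friedlander and M. E. Walker, *Function spaces and continuous algebraic pairings for varieties*, Compositio Math. **125** (2001), 69–110.

[Lam] T.-K. Lam, *Spaces of real algebraic cycles and homotopy theory*, Ph.D. thesis, SUNY Stony Brook, 1990.

[L] H. B. Lawson, Jr., *Algebraic cycles and homotopy theory*, Ann. of Math. **129** (1989), 253–291.

[LLM₁] H. B. Lawson, Jr., P. Lima-Filho and M.-L. Michelsohn, *Algebraic cycles and the classical groups. Part I, Real cycles*, Topology **42** (2003), 467–506. Numbering refers to arXiv:math/9912154.

[LLM₂] H. B. Lawson, Jr., P. Lima-Filho and M.-L. Michelsohn, *On equivariant algebraic suspension*, J. Algebraic Geom. **7** (1998), 627–650.

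[LM] H. B. Lawson, Jr. and M.-L. Michelsohn, *Algebraic cycles, Bott periodicity, and the Chern characteristic map*, in The Mathematical Heritage of Hermann Weyl, Amer. Math. Soc., 1988, 241–264.

[Li] P. Lima-Filho, *On the equivariant homotopy of free abelian groups on $G$-spaces and $G$-spectra*, Math. Z. **224** (1997), 567–601.

[Mc] M. C. McCord, *Classifying spaces and infinite symmetric products*, Trans. Amer. Math. Soc. **146** (1969), 273–298.

[Mo] J. Mostovoy, *Symmetric products and quaternion cycle spaces*, Ph.D. thesis, University of Edinburgh, 1997.
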